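\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\stab}{{\rm Stab}}
\newcommand{\kk}{{\mathbf k}}
\newcommand{\sm}{\smallsetminus}

\begin{document}

\title[The equivariant formulas for Rees products]
{A short proof of the equivariant formulas for Rees products with trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Athanasiadis expressed the homology representation of the Rees product of a graded poset $P$ with a $t$-ary tree in terms of the rank-selected representations of $P$, extending formulas of Linusson, Shareshian and Wachs. A short proof of this theorem is given here. The Rees product is covered by copies of $P$ indexed by words, and each of its chains is assigned to the first copy which contains it. Both formulas then follow from one application of inclusion-exclusion. The same covering yields the vanishing of homology needed in the Cohen--Macaulay case.
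\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Rees products of posets originate in the work of Bj\"orner and Welker~\cite{BW05}. Those whose second factor is a tree were related to Eulerian polynomials by Shareshian and Wachs~\cite{SW09}, and their Betti numbers were computed by Linusson, Shareshian and Wachs \cite[Corollary~3.8]{LSW12} when the first factor is EL-shellable. Athanasiadis~\cite{Ath20} removed the shellability hypothesis, allowed a group to act, and deduced the Schur $\gamma$-positivity of several families of symmetric functions. The purpose of this paper is to simplify the proof of his theorem.

Throughout, $n$ and $t$ are positive integers, $\kk$ is a field and $P$ is a finite bounded graded poset of rank $n+1$, with rank function $\rho$. A finite group $G$ acts on $P$ by automorphisms. Deleting the maximum, the minimum, or both from $P$ gives the posets $P^-$, $P_-$ and $\bar P$, respectively. For $T \subseteq [n] := \{1,\dots,n\}$, the chains $c$ of $\bar P$ with rank set $\rho(c) = T$ are permuted by $G$, and $\alpha_P(T)$ is the resulting representation over $\kk$. As in~\cite{Sta82}, we form the virtual representations
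\begin{equation} \label{eq:beta}
\beta_P(S) \ = \ \sum_{T \subseteq S} (-1)^{|S|-|T|} \, \alpha_P(T)
\end{equation}
for $S \subseteq [n]$, and we abbreviate $\beta_P([n])$ to $\beta(\bar P)$.

Let $T_{t,n}$ be the complete $t$-ary tree of height $n$, with its root at the bottom, and let $\ast$ denote the Rees product (see Section~\ref{sec:pre}). A set of integers is \emph{stable} if no two of its elements are consecutive. We write $\stab(\Theta)$ for the family of stable subsets of $\Theta$, and $[i,j]$ for the set of integers $m$ with $i \le m \le j$.

\begin{theorem}[{\cite[Theorem~1.1]{Ath20}}] \label{thm:main}
As virtual $G$-representations,
\begin{align}
\beta((P^- \ast T_{t,n})_-) \ = \ & \sum_{S \in \stab([n-1])} \beta_P([n] \sm S) \, t^{|S|} (1+t)^{n-2|S|} \label{eq:main1} \\
& + \sum_{S \in \stab([n-2])} \beta_P([n-1] \sm S) \, t^{|S|+1} (1+t)^{n-1-2|S|} \notag
\end{align}
and
\begin{align}
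\beta(\bar P \ast T_{t,n-1}) \ = \ & \sum_{S \in \stab([2,n-1])} \beta_P([n] \sm S) \, t^{|S|} (1+t)^{n-1-2|S|} \label{eq:main2} \\
& + \sum_{S \in \stab([2,n-2])} \beta_P([n-1] \sm S) \, t^{|S|+1} (1+t)^{n-2-2|S|}, \notag
\end{align}
where the last sum is understood to be empty for $n=1$. When $P$ is Cohen--Macaulay over $\kk$, the left-hand sides are equal to $\widetilde H_{n-1}((P^- \ast T_{t,n})_-; \kk)$ and $\widetilde H_{n-1}(\bar P \ast T_{t,n-1}; \kk)$, respectively, and every representation in the two formulas is non-virtual.
\end{theorem}

The proof in~\cite[Section~3]{Ath20} counts the chains of the Rees product by products of $t$-integers (for trivial actions, compare \cite[Section~2]{MR11}). Its main work is to evaluate two alternating sums of these products. This takes a factorization, an identity for a sum over compositions, a recurrence and, for~(\ref{eq:main2}), a further cancellation. The homological statement is then deduced from the theorem of Bj\"orner and Welker on the Cohen--Macaulayness of Rees products \cite[Corollary~2]{BW05}.

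The proof below needs none of these steps. It rests on one lemma, which says that a chain of the Rees product is a chain of $\bar P$ together with a word, padded with zeros. The coefficients in~(\ref{eq:main1}) and~(\ref{eq:main2}) appear directly, as numbers of words in which certain letters are required to be zero or nonzero, and the two formulas are proved together. The same lemma replaces the Bj\"orner--Welker theorem.

The closest antecedent of this argument is~\cite{LSW12}. There, the steps in the tree along a maximal chain are recorded by a binary word, the increasing chain of an interval takes these steps as late as possible, and the factors $t^i(1+t)^j$ come from forced occurrences of the pattern $10$; see Theorem~2.3 and Propositions~3.1 and~3.2 of that paper. Our point is that such words can be attached to all chains, without a labeling of $P$ and hence equivariantly. Adding the copies of $P$ in lexicographic order is modeled on lexicographic shellings~\cite{Bj80}. Liao \cite[Section~3]{Liao24} double counts essentially the same binary words to prove the equivariant $\gamma$-positivity of matroid Chow rings, and points out that his identities resemble those of~\cite{Ath20}. Our inclusion-exclusion step is a form of the known alternating $\gamma$-expansion of products of $t$-integers; see~\cite{BCPT16}. Finally, non-equivariant expansions of a similar shape were found for dual Chow polynomials in \cite[Theorem~4.9]{CFH26}, by means of the extended $\mathbf{ab}$-index.

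\medskip
\noindent
\textbf{Outline.} Section~\ref{sec:pre} fixes conventions and describes the two Rees products explicitly. Section~\ref{sec:proof} contains the proof, followed by an example and two remarks.

\section{Preliminaries}
\label{sec:pre}

This section contains only definitions and standard facts. A general reference is~\cite{Wa07}.

\medskip
\noindent
\textbf{Rees products.} Let $A$ and $B$ be graded posets, with rank functions $\rho_A$ and $\rho_B$ which vanish on minimal elements. The elements of $A \ast B$ are the pairs $(x,y) \in A \times B$ with $\rho_B(y) \le \rho_A(x)$. The relation $(x,y) \preceq (x',y')$ means that $x \preceq x'$, $y \preceq y'$ and $\rho_B(y') - \rho_B(y) \le \rho_A(x') - \rho_A(x)$. A group acting on $A$ acts on $A \ast B$ through the first coordinate.

We view $T_{t,n}$ as the set of words $\tau$ over $[t]$ of length $|\tau| \le n$, in the prefix order. The two posets of Theorem~\ref{thm:main} are then the cases $a=0$ and $a=1$ of
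\begin{equation} \label{eq:Q}
\bar Q \ = \ \{ (p,\tau) \in \bar P \times T_{t,n} : \ |\tau| \le \rho(p) - a \}.
\end{equation}
Here $(p,\tau) \preceq (p',\tau')$ if and only if $p \preceq p'$ and $\tau'$ arises from $\tau$ by appending at most $\rho(p') - \rho(p)$ letters. Adjoining a minimum and a maximum to $\bar Q$ gives a graded poset $Q$ of rank $n+1$, in which $(p,\tau)$ has rank $\rho(p)$.

\medskip
\noindent
\textbf{Homology and representations.} The order complex $\Delta(\bar P)$ has the chains of $\bar P$, including the empty one, as its faces. The poset $P$ is \emph{Cohen--Macaulay} over $\kk$ if, for every face $d$ of $\Delta(\bar P)$, the reduced homology over $\kk$ of the link of $d$ vanishes outside degree $n-1-|d|$.

Virtual representations are elements of the Grothendieck group of finite-dimensional $\kk G$-modules. Thus, equality of non-virtual representations means isomorphism whenever the characteristic of $\kk$ does not divide $|G|$ (see Remark~\ref{rem:modular} for the other case). The sum of the $\alpha_P(T)$ with $|T| = i+1$ is the $i$th augmented chain group of $\Delta(\bar P)$. Hence the Euler--Poincar\'e formula reads
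\begin{equation} \label{eq:euler}
\beta(\bar P) \ = \ \sum_{i \ge -1} (-1)^{n-1-i} \, \widetilde H_i(\bar P; \kk),
\end{equation}
and likewise for $Q$. We also recall the classical rank-selection theorem \cite{Bac80} \cite[Theorem~1.2]{Sta82}: if $P$ is Cohen--Macaulay over $\kk$, then $\beta_P(S)$ is the reduced homology in degree $|S|-1$ of the subposet $\{p \in P: \rho(p) \in S\}$. As in~\cite{Ath20}, this serves only to know that the $\beta_P(S)$ are non-virtual.

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Fix $a \in \{0,1\}$ and let $\bar Q$ be as in~(\ref{eq:Q}). Let $W$ be the set of words $w = w_{a+1} w_{a+2} \cdots w_n$ over $\{0,1,\dots,t\}$, ordered lexicographically. For $w \in W$ we set $w_{n+1} := 0$ and
\[ D(w) \ := \ \{ i \in [a+1,n] : \ w_i \ne 0 \text{ and } w_{i+1} = 0 \}. \]
For $p \in \bar P$, let $\iota_w(p) = (p,\tau)$, where $\tau$ is the word $w_{a+1} \cdots w_{\rho(p)}$ with its zeros erased. This defines a $G$-equivariant embedding of posets $\iota_w : \bar P \to \bar Q$.

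\begin{lemma} \label{lem:words}
Every chain $C$ of $\bar Q$ can be written uniquely as $\iota_w(c)$, where $w \in W$ and $c$ is a chain of $\bar P$ such that $D(w) \subseteq \rho(c)$. Moreover, $w$ is the first word for which $\iota_w(\bar P)$ contains $C$.
\end{lemma}

\begin{proof}
The chain $c$ must consist of the first coordinates $p_1 \prec \cdots \prec p_k$ of the elements of $C$. Set $s_j = \rho(p_j)$ and $s_0 = a$. By the description of $\bar Q$, the elements of $C$ are $(p_j, u_1 u_2 \cdots u_j)$ for $j \in [k]$, where $u_j$ is a word over $[t]$ of length at most $s_j - s_{j-1}$. Cut $w \in W$ after the positions $s_1,\dots,s_k$ into $k$ blocks, of lengths $s_j - s_{j-1}$, and a tail. Then:
\begin{itemize}
\item[(i)] $\iota_w(c) = C$ if and only if the nonzero letters of the $j$th block spell $u_j$, for every $j$;
\item[(ii)] $D(w) \subseteq \rho(c)$ if and only if the zeros come first in every block and the tail consists of zeros.
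\end{itemize}
Exactly one word satisfies both conditions: pad each $u_j$ with zeros on the left, and fill the tail with zeros. This is also the first word satisfying~(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $S \subseteq [n]$, let $N(S)$ be the number of $w \in W$ with $S \subseteq D(w)$. By Lemma~\ref{lem:words}, $\alpha_Q(T)$ is a direct sum of copies of $\alpha_P(T)$, one for each $w$ with $D(w) \subseteq T$. By inclusion-exclusion, there are $\sum_{S \subseteq [n] \sm T} (-1)^{|S|} N(S)$ such words. Applying the definition~(\ref{eq:beta}), first to $Q$ and then to $P$, we get
\begin{equation} \label{eq:key}
\beta(\bar Q) \ = \sum_{\substack{S, T \subseteq [n] \\ S \cap T = \varnothing}} (-1)^{n-|S|-|T|} \, N(S) \, \alpha_P(T) \ = \ \sum_{S \subseteq [n]} N(S) \, \beta_P([n] \sm S).
\end{equation}
The condition $S \subseteq D(w)$ asks for a nonzero letter in each position of $S$ and a zero in the next position, and leaves the other letters free. Hence $N(S) = 0$ unless $S \in \stab([a+1,n])$, in which case
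\[ N(S) \ = \ \begin{cases}
t^{|S|} (1+t)^{n-a-2|S|}, & \text{if $n \notin S$}, \\
t^{|S|} (1+t)^{n-a+1-2|S|}, & \text{if $n \in S$}.
\end{cases} \]
Thus~(\ref{eq:key}) is~(\ref{eq:main1}) for $a=0$ and~(\ref{eq:main2}) for $a=1$. In each formula, the first sum comes from the sets not containing $n$, and the second from those containing $n$, indexed by $S \sm \{n\}$.

Now let $P$ be Cohen--Macaulay over $\kk$. In view of~(\ref{eq:euler}) and the rank-selection theorem, it remains to show that $\widetilde H_i(\bar Q; \kk) = 0$ for $i \ne n-1$. Build $\Delta(\bar Q)$ by adding the subcomplexes $\iota_w(\Delta(\bar P))$ in the order of $W$. By Lemma~\ref{lem:words}, the new faces at step $w$ are the $\iota_w(c)$ with $D(w) \subseteq \rho(c)$. They form a basis of the quotient $K_w$ of the augmented chain complex at this step by that at the previous step (taken to be zero at the start). Each such $c$ contains a unique chain $d$ with $\rho(d) = D(w)$, and the boundary map of $K_w$ deletes only elements of $c \sm d$. Orienting $c$ so that the elements of $d$ come last, we see that $K_w$ is the direct sum, over these chains $d$, of the augmented chain complexes of their links in $\Delta(\bar P)$, with degrees raised by $|d|$. Since $P$ is Cohen--Macaulay, every $K_w$ has homology in degree $n-1$ only. By the long exact homology sequence and induction on $w$, the same holds for the augmented chain complex of $\Delta(\bar Q)$.
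\end{proof}

\begin{example}
Let $n=2$, $t=1$ and $a=0$. For $w = 00, 01, 10, 11$ we have $D(w) = \varnothing, \{2\}, \{1\}, \{2\}$, respectively, so~(\ref{eq:key}) gives
\[ \beta(\bar Q) \ = \ 4 \, \beta_P(\{1,2\}) + \beta_P(\{2\}) + 2 \, \beta_P(\{1\}). \]
If $P$ is the Boolean lattice of rank three, the right-hand side has dimension $4+2+4 = 10$. Indeed, $\Delta(\bar Q)$ is then a connected graph with $15$ vertices and $24$ edges.
\end{example}

\begin{remark}
The argument computes every rank-selected representation of $Q$. Given $U \subseteq [n]$, use only the words with $D(w) \subseteq U$ and replace $[n]$ with $U$ in~(\ref{eq:key}). The result is
\[ \beta_Q(U) \ = \ \sum_{S \subseteq U} \big| \{ w \in W : S \subseteq D(w) \subseteq U \} \big| \cdot \beta_P(U \sm S). \]
\end{remark}

\begin{remark} \label{rem:modular}
Since Lemma~\ref{lem:words} gives a bijection of $G$-sets, formulas~(\ref{eq:main1}) and~(\ref{eq:main2}) hold already in the Burnside ring of $G$. When the characteristic of $\kk$ divides $|G|$, their homological form is an equality of composition factors, and it cannot in general be read as an isomorphism of modules. For instance, let $n=t=1$, let $\kk$ have characteristic two, and let $\bar P$ consist of two elements, exchanged by a group of order two. This group acts nontrivially on $\widetilde H_0((P^- \ast T_{1,1})_-; \kk)$, but trivially on each homology group on the right-hand side of~(\ref{eq:main1}).
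\end{remark}

\begin{thebibliography}{99}

\bibitem{Ath20}
C.A.~Athanasiadis,
\emph{Some applications of Rees products of posets to equivariant gamma-positivity},
Algebr. Comb. {\bf 3} (2020), 281--300.

\bibitem{Bac80}
K.~Baclawski,
\emph{Cohen--Macaulay ordered sets},
J. Algebra {\bf 63} (1980), 226--258.

\bibitem{Bj80}
A.~Bj\"orner,
\emph{Shellable and Cohen--Macaulay partially ordered sets},
Trans. Amer. Math. Soc. {\bf 260} (1980), 159--183.

\bibitem{BW05}
A.~Bj\"orner and V.~Welker,
\emph{Segre and Rees products of posets, with ring-theoretic applications},
J. Pure Appl. Algebra {\bf 198} (2005), 43--55.

\bibitem{BCPT16}
C.~Brittenham, A.T.~Carroll, T.K.~Petersen and C.~Thomas,
\emph{Unimodality via alternating gamma vectors},
Electron. J. Combin. {\bf 23} (2016), no.~2, Paper P2.40.

\bibitem{CFH26}
G.~Caiolo, L.~Ferroni and E.~Hoster,
\emph{Dual Chow polynomials of matroids and posets},
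preprint, 2026, arXiv:2605.28474.

\bibitem{Liao24}
H.-C.~Liao,
\emph{Equivariant gamma-positivity of matroid Chow rings},
preprint, 2024, arXiv:2408.00745.

\bibitem{LSW12}
S.~Linusson, J.~Shareshian and M.L.~Wachs,
\emph{Rees products and lexicographic shellability},
J. Comb. {\bf 3} (2012), 243--276.

\bibitem{MR11}
P.~Muldoon Brown and M.A.~Readdy,
\emph{The Rees product of posets},
J. Comb. {\bf 2} (2011), 165--192.

\bibitem{SW09}
J.~Shareshian and M.L.~Wachs,
\emph{Poset homology of Rees products, and $q$-Eulerian polynomials},
Electron. J. Combin. {\bf 16} (2009), no.~2, Paper R20.

\bibitem{Sta82}
R.P.~Stanley,
\emph{Some aspects of groups acting on finite posets},
J. Combin. Theory Ser. A {\bf 32} (1982), 132--161.

\bibitem{Wa07}
M.L.~Wachs,
\emph{Poset topology: tools and applications},
in Geometric Combinatorics, IAS/Park City Math. Ser. {\bf 13},
Amer. Math. Soc., Providence, RI, 2007, pp.~497--615.

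\end{thebibliography}

\end{document}
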